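# Level zero blocks of $p$-adic linear groups without Deligne–Lusztig varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dat proved that every level zero block of smooth $\overline{\mathbb Z}_\ell$-representations of a $p$-adic group of GL-type is equivalent to a principal block. We give a short algebraic proof that uses neither the cohomology of Deligne–Lusztig varieties nor the building. Along the way it reproves the existence of the Bonnafé–Rouquier Morita equivalences for finite general linear groups.

## 1. Introduction

Let $F$ be a $p$-adic field, $\ell\ne p$ a prime, $R=\overline{\mathbb Z}_\ell$ and $K=\overline{\mathbb Q}_\ell$. Let $\mathbf G=\prod_j\operatorname{Res}_{F_j/F}\mathrm{GL}_{n_j}$ be a group of *GL-type*.

By Vignéras [V] and Helm [H1], the category of smooth $R$-representations of $\mathbf G(F)$ is a product of blocks $\mathrm{Rep}_\phi(\mathbf G)$. Following [D2, §1.2], we index them by the restrictions $\phi$ of Langlands parameters to the prime-to-$\ell$ inertia group $I_F^\ell$. The irreducible $K$-representations in $\mathrm{Rep}_\phi$ are those whose parameter extends $\phi$. The principal block is $\mathrm{Rep}_1$. A block has level zero exactly when $\phi$ is *tame*, that is, trivial on wild inertia up to conjugacy.

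Conjugation by an extension of $\phi$ gives an outer action of $W_F$ on the centralizer $C_{\hat{\mathbf G}}(\phi)$, independent of the extension. Let $\mathbf G_\phi$ be the quasi-split $F$-group with this dual group and outer action.

**Theorem 1** (Dat [D1]).

(a) *If $\phi$ is tame, then $\mathbf G_\phi$ is of GL-type and $\mathrm{Rep}_\phi(\mathbf G)\simeq\mathrm{Rep}_1(\mathbf G_\phi)$. Thus every level zero block is equivalent to the principal block of a group of GL-type.*

(b) *Let $\xi:{}^L\mathbf G'\to{}^L\mathbf G$ be a tame $L$-homomorphism of groups of GL-type, let $\phi'$ be tame, and put $\phi=\xi\circ\phi'$. If $\xi$ induces an isomorphism $C_{\hat{\mathbf G}'}(\phi')\to C_{\hat{\mathbf G}}(\phi)$, then $\mathrm{Rep}_{\phi'}(\mathbf G')\simeq\mathrm{Rep}_\phi(\mathbf G)$.*

The equivalences are $R$-linear. As in [D1], compatibility with Langlands transfer is not asserted.

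**Previous work.** Dat's proof is the only one I know. He describes blocks by coefficient systems on the building, using acyclicity theorems of Meyer–Solleveld and Wang. He then glues the Bonnafé–Rouquier bimodules [BR], which are cohomology groups of Deligne–Lusztig varieties. The gluing requires their independence of the parabolic subgroup [BDR] and a series of coherence checks.

Two parts of the problem have other treatments. Chinello [Ch] presents the level zero Hecke algebra by generators and relations. Eteve [E] approaches the finite Jordan decomposition through categories of sheaves.

**What is new.** Our proof has two steps.

1. The projective modules of the finite general linear groups form a monoidal category. We recover it from its characteristic zero version, its Whittaker functor, and the commutative endomorphism rings of the Gelfand–Graev modules. These data are easy to compare. The result is an elementary *monoidal* Jordan decomposition over $R$ (Theorem 5).
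2. The level zero category is the category of traces on this monoidal category (Theorem 7). A monoidal equivalence therefore gives a $p$-adic equivalence, with nothing to glue.

We quote only the following:

- the ordinary character theory of $\mathrm{GL}_n(\mathbb F_q)$;
- the invertibility of Harish-Chandra intertwiners;
- Steinberg's restriction theorem;
- the fact that level zero representations form a direct factor;
- the level zero Langlands correspondence, used only to translate the result into parameters.

We also need the known description of the Gelfand–Graev endomorphism ring (Proposition 3). A short proof of it is included in §6.

## 2. Finite general linear groups

### The Harish-Chandra product

Fix local fields $F_1,\dots,F_r$ of residue characteristic $p$, with residue fields $k_j$ of order $q_j$. We call $j$ a *colour*. For a *degree* $n\in\mathbb N^r$, put $G_n=\prod_j\mathrm{GL}_{n_j}(k_j)$ and $A_n=R[G_n]$. Let $\tau$ be the trace form "coefficient of $1$" on $K[G_n]$.

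A sequence $\alpha=(a_1,\dots,a_k)$ of degrees with sum $n$ defines a block upper triangular subgroup $P_\alpha=G_\alpha U_\alpha$. Put $A_\alpha=R[G_\alpha]$, let $e_\alpha$ be the idempotent averaging over $U_\alpha$, and set
$$x_1*\dots*x_k=(x_1\otimes\dots\otimes x_k)\,e_\alpha\qquad(x_i\in A_{a_i}).$$
This product is associative, and $(x*y)(x'*y')=xx'*yy'$.

Let $\mathcal P$ be the direct sum over $n$ of the categories of finitely generated projective right $A_n$-modules. An idempotent $X\in A_n$ stands for the module $XA_n$, so that $\mathrm{Hom}(X,Y)=YA_nX$. The product $*$ extends to sums and summands and makes $\mathcal P$ monoidal; it is Harish-Chandra induction. Define $\mathcal P_K$ likewise over $K$. The Hom modules of $\mathcal P$ are lattices in those of $\mathcal P_K$.

For $w\in\mathfrak S_k$, let $\dot w$ be the matrix permuting the blocks of $\alpha$, and put $c_w=e_{w\alpha}\dot we_\alpha$. This is a natural map from $X_1*\dots*X_k$ to the permuted product. The exchange of two factors is written $c$; it is the braiding of Joyal and Street [JS]. We use three standard facts.

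**(A)** We have $c_v*c_w=c_{v\times w}$, and $c_vc_w=c_{vw}$ when lengths add. Indeed, $U_{w\alpha}$ is then the product of its intersections with $\dot v^{-1}U_{vw\alpha}\dot v$ and $\dot wU_\alpha\dot w^{-1}$, so the middle idempotent can be deleted.

**(B)** Each $c_w$ is an isomorphism over $R$. This is the theorem of Howlett–Lehrer [HL] and Dipper–Du.

**(C)** The double cosets $P_\beta\backslash G_n/P_\alpha$ correspond to the matrices $(a_{ij})$ of degrees with row sums $\alpha$ and column sums $\beta$. Let $\gamma$ list the entries by rows, and let $w$ rearrange them by columns. Then we have the Mackey formula
$$e_\beta A_ne_\alpha=\bigoplus_{(a_{ij})}A_\beta\,c_w\,A_\alpha,\qquad c_w=e_{w\gamma}\dot we_\gamma=e_\beta\dot we_\alpha .$$
The last equality holds because $\dot w$ conjugates $U_\gamma\cap G_\alpha$ into $U_\beta$, and symmetrically.

### Gelfand–Graev modules

Fix nontrivial characters $\psi_j:k_j\to R^\times$. Let $U^-\subset G_n$ be the lower unitriangular group. Let $\Gamma_n\in R[U^-]$ be the idempotent of the character given in colour $j$ by $u\mapsto\psi_j(\sum_iu_{i,i-1})$. Put $\Gamma_\alpha=\Gamma_{a_1}*\dots*\Gamma_{a_k}$. The next lemma is classical (compare [Z]).

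**Lemma 2.** (a) *Right multiplication by $\Gamma_n$ is a bijection $A_\alpha\Gamma_\alpha\to e_\alpha A_n\Gamma_n$.*

(b) *Every object of $\mathcal P$ is a summand of a finite sum of objects $\Gamma_\alpha$.*

*Proof.* We may assume $r=1$.

(a) We have $G_n=\bigcup_wP_\alpha wU^-$, with $w$ running over permutation matrices. If $w\notin G_\alpha$, then $w^{-1}U_\alpha w$ contains a root subgroup in some position $(i,i-1)$, so $e_\alpha w\Gamma_n=0$. This gives surjectivity. For $x\in A_\alpha\Gamma_\alpha$, the part of $x\Gamma_n$ supported on $P_\alpha$ is $x/|U_\alpha|$. This gives injectivity.

(b) It suffices to show that the $\Gamma_\alpha$ generate $A_n$ as a two-sided ideal, or that they do not all kill a left module $V\neq0$. Let $U^{(i)}\subset U^-$ be the abelian subgroup with off-diagonal entries in row $i$. The group $\mathrm{GL}_{i-1}$ is transitive on its nontrivial characters.

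Start with $V_{n+1}=V$, and suppose that $V_{i+1}\neq0$ is stable under $\mathrm{GL}_{i-1}U^{(i)}$. For some $d_i\in\{0,1\}$, the eigenspace $V_i\subset V_{i+1}$ of $U^{(i)}$ for the character $\psi(d_iu_{i,i-1})$ is nonzero. It is stable under $\mathrm{GL}_{i-2}U^{(i-1)}$.

We end with an eigenvector of $U^-$ for $\psi(\sum d_iu_{i,i-1})$. Cut the indices into blocks where $d_i=0$. Reversing the order of the blocks conjugates the idempotent of this character to some $\Gamma_\alpha$. ∎

The *Whittaker functor* is $\omega(X)=\mathrm{Hom}(\Gamma_n,X)$, for $X$ of degree $n$. By (a) it is monoidal, over $R$ and over $K$, through the associative isomorphisms
$$\omega(X)\otimes\omega(Y)\xrightarrow{\ \sim\ }\omega(X*Y),\qquad x\otimes y\mapsto(x*y)\Gamma_{a+b},\tag{1}$$
where $a,b$ are the degrees of $X,Y$.

### Labels

A *label* of degree $n$ is a tuple $t=(t_j)$, where $t_j$ is a multiset of $n_j$ elements of $K^\times$ stable under $x\mapsto x^{q_j}$. Its entries are roots of unity. Under union, the labels form a free commutative monoid on the *orbits* $\rho=\{x,x^{q_j},\dots\}$ of the various colours. For $\rho$ of colour $j$, put $q_\rho=q_j^{|\rho|}$. For $t=\sum m_\rho\rho$, put $C_t=\prod\mathrm{GL}_{m_\rho}(\mathbb F_{q_\rho})$.

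We recall the theory over $K$ ([G]; [DM, Chapters 13–15]). The orbits index the cuspidal irreducible representations of the groups $\mathrm{GL}_d(k_j)$, and we write $\rho$ for both. Each irreducible representation $\pi$ of $G_n$ occurs in some product $\rho_1*\dots*\rho_k$, and its label $t(\pi)=\sum\rho_i$ is well defined. Over $K$ we have $\Gamma_n=\bigoplus_t\pi_t$, with one irreducible summand for each label of degree $n$, and
$$\dim\pi_t=|G_n|_{p'}\,|C_t|_p\,/\,|C_t|_{p'}.\tag{2}$$

For a function $f$ on labels of degree $n$, let $z_f\in K[G_n]$ be the central element acting on each $\pi$ by $f(t(\pi))$. The map $f\mapsto\Gamma_nz_f$ identifies these functions with $\mathrm{End}_K(\Gamma_n)$. Let $B_n$ be the ring of functions given by polynomials over $R$ in the entries of $t$, symmetric in each colour.

**Proposition 3** (Helm [H2], Li–Shotton [LS]). *We have $z_f\in A_n$ for $f\in B_n$, and $\mathrm{End}(\Gamma_n)=B_n$.*

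This is proved in §6.

Write $x_{\ell'}$ for the $\ell$-regular part of a root of unity, and define $t_{\ell'}$ entrywise. Choose $M$ prime to $\ell$, and $a\geq0$, such that all entries of labels of degree $n$ lie in $\mu_{\ell^aM}$. For $\zeta\in\mu_M$, the polynomial
$$\delta_\zeta(x)=M^{-1}\sum_{i=0}^{M-1}(x/\zeta)^{i\ell^a}\in R[x]$$
is the indicator function of $x_{\ell'}=\zeta$ on this group.

Let $s$ be an $\ell$-regular label of degree $n$, with $\zeta$ occurring $m(j,\zeta)$ times in $s_j$. The indicator of $t_{\ell'}=s$ is the product over $j,\zeta$ of the $m(j,\zeta)$-th elementary symmetric functions of $(\delta_\zeta(x))_{x\in t_j}$. It therefore lies in $B_n$ and gives a central idempotent $z_s\in A_n$, that of Broué and Michel. Hence
$$\mathcal P=\bigoplus_s\mathcal P_s,\qquad \mathcal P_s*\mathcal P_u\subset\mathcal P_{s+u},$$
where the inclusion can be checked over $K$. Put $\Gamma_s=\Gamma_nz_s$. The ring $E_s=\mathrm{End}(\Gamma_s)$ is the restriction of $B_n$ to $\{t:t_{\ell'}=s\}$.

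## 3. The monoidal Jordan decomposition

Primes will denote objects built from a second family of fields $F'_1,\dots,F'_{r'}$. For a set $\Sigma$ of orbits, let $\mathcal V_\Sigma\subset\mathcal P_K$ be the full subcategory generated by $\Sigma$ under $*$, sums and summands. We begin with the usual Hecke algebra computation, normalized by Whittaker vectors.

**Lemma 4.** *A bijection $\Sigma\to\Sigma'$, $\rho\mapsto\rho'$, with $q_\rho=q_{\rho'}$ extends to a monoidal equivalence $\Phi:\mathcal V_\Sigma\to\mathcal V'_{\Sigma'}$, with a monoidal isomorphism $\omega\cong\omega'\Phi$.*

*Proof.* It suffices to treat the full subcategories of *words* $\rho_1*\dots*\rho_k$. By (C) and cuspidality, the morphisms between two words have as a basis the $c_w$, for $w$ permuting one word into the other.

Choose a basis vector of each line $\omega(\rho)$. By (1), this gives a basis vector of the line $\omega(X)$ for every word $X$. Let $T_w$ be the multiple of $c_w$ that preserves these vectors. By (A), $T_v*T_w=T_{v\times w}$, and $T_vT_w=T_{vw}$ when lengths add. It remains to compute the square of the exchange $T$ of two letters.

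If the letters differ, $T^2$ is a scalar, so $T^2=1$.

If both are $\rho$, the endomorphism algebra has dimension two, so $\rho*\rho=\pi_{2\rho}\oplus\pi$ with $\pi$ irreducible. By (2),
$$\dim\pi_{2\rho}=\frac{q_\rho}{q_\rho+1}\dim(\rho*\rho)=q_\rho\dim\pi.$$
The operator $T$ acts by $1$ on $\pi_{2\rho}$. Its trace is zero, because $T$ is supported on a nontrivial parabolic double coset and so $\tau(T)=0$. Hence $(T-1)(T+q_\rho)=0$.

In these bases, composition, the product $*$ and the monoidal functor $\omega$ depend only on the numbers $q_\rho$. ∎

Now fix distinct $\ell$-regular orbits $\sigma_1,\dots,\sigma_{r'}$. Let $F'_i$ be any local field with residue field of order $q_{\sigma_i}$. Call the labels $s=\sum m_i\sigma_i$, with $m_i\geq0$, *admissible*. For such $s$, let $s'$ be the primed label of degree $(m_i)$ all of whose entries are $1$.

**Theorem 5.** *There is an $R$-linear monoidal equivalence*
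$$\bigoplus_{s\ \mathrm{admissible}}\mathcal P_s\ \simeq\bigoplus_{s\ \mathrm{admissible}}\mathcal P'_{s'}$$
*taking each $\mathcal P_s$ to $\mathcal P'_{s'}$.*

*Proof.* Choose $\zeta_i\in\sigma_i$, and let $j(i)$ be the colour of $\sigma_i$. If $t_{\ell'}$ is admissible, put
$$t'_i=\{x/\zeta_i:\ x\in t_{j(i)},\ x_{\ell'}=\zeta_i\}.$$
Then $t\mapsto t'$ is an isomorphism of monoids onto the primed labels with entries of $\ell$-power order. Its inverse is
$$t_j=\{(\zeta_iy)^{q_j^a}:\ j(i)=j,\ y\in t'_i,\ 0\le a<|\sigma_i|\}.\tag{3}$$
It matches orbits with orbits and preserves $q_\rho$.

Use Lemma 4 to identify the two monoidal categories over $K$, together with their Whittaker functors. The objects $\Gamma_s$ and $\Gamma'_{s'}$ then represent the same functor, namely the $s$-component of $\omega$. We identify them by Yoneda's lemma.

Each space of $K$-morphisms between products $\Gamma_{s_1}*\dots*\Gamma_{s_k}$ now contains two lattices, one from $\mathcal P$ and one from $\mathcal P'$. Both systems of lattices are closed under composition and $*$. By Lemma 2(b), it suffices to show that they coincide.

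*Step 1: endomorphisms of $\Gamma_s$.* We compare $E_s$ and $E'_{s'}$ as rings of functions, through $t\leftrightarrow t'$. Formula (3) gives $E_s\subset E'_{s'}$. Conversely, the elementary symmetric functions of $t'_i$ are those of the family $(\delta_{\zeta_i}(x)\,x/\zeta_i)_{x\in t_{j(i)}}$, and these lie in $E_s$.

*Step 2: splits $\Gamma_s\to X$, where $X=\Gamma_{s_1}*\dots*\Gamma_{s_k}$ and $s=\sum s_i$.* By (1), the lattice of these is $\omega(X)=\bigotimes_iE_{s_i}$. By Step 1 it is the same on both sides.

*Step 3: merges $X\to\Gamma_s$.* A $K$-morphism $f\in\Gamma_sK[G_n]X$ is integral if and only if $fh\in E_s$ for every integral split $h:\Gamma_s\to X$. Indeed, the coefficient of $g^{-1}$ in $f$ is
$$\tau(fg)=\tau(f\cdot Xg\Gamma_s).$$
The same criterion holds on the primed side, so Steps 1 and 2 apply.

*Step 4: crossings.* Let $c,c'$ be the two braidings. On a pair of words, they are multiples of the same $T_w$. By naturality, $c^{-1}c'$ is therefore a scalar on each product of two irreducible objects. So on $\Gamma_s*\Gamma_u$ we have $c'=cb$ with $b\in K\otimes E_s\otimes E_u$.

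By (B) and Step 2, both $\omega(c)$ and $\omega(c')$ map the lattice $E_s\otimes E_u$ onto $E_u\otimes E_s$. Since $\omega(b)$ is multiplication by $b$, it follows that $b$ is a unit of $E_s\otimes E_u$. Thus $c$ and $c'$ both lie in both lattices.

*Step 5: these morphisms generate.* In the notation of (C), Lemma 2(a) applied to each row gives $e_\gamma A_\alpha\Gamma_\alpha=A_\gamma\Gamma_\gamma\Gamma_\alpha$. Moving $A_\gamma$ through $c_w$, we obtain
$$\Gamma_\beta A_n\Gamma_\alpha=\sum_{(a_{ij})}(\Gamma_\beta A_\beta\Gamma_{w\gamma})\cdot c_w\cdot(\Gamma_\gamma\Gamma_\alpha).$$
The right factor is a $*$-product of splits. The middle one is a composite of crossings, by (A). The left one is spanned by $*$-products of merges.

Now decompose each $\Gamma_a$ into its summands $\Gamma_s$. A nonzero split or merge of an admissible label involves only admissible labels. Hence every morphism in the unprimed lattices is built from those of Steps 2–4, and so lies in the primed lattices. The converse follows in the same way. ∎

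## 4. Level zero representations are traces

A *trace* on $\mathcal P$ is an $R$-linear functor $V:\mathcal P\to R\text{-Mod}$ with natural isomorphisms $\theta_{X,Y}:V(X*Y)\to V(Y*X)$ such that
$$\theta_{Y,Z*X}\,\theta_{X,Y*Z}=\theta_{X*Y,Z}.\tag{4}$$
Morphisms of traces are natural transformations commuting with $\theta$. These are the trace functors of Kaledin, or the shadows of Ponto and Shulman. The analogous passage from finite to affine Hecke algebras is studied in [MS].

Put $\mathsf G=\prod_j\mathrm{GL}_{n_j}(F_j)$ and $\mathsf G^0=\prod_j\mathrm{GL}_{n_j}(\mathcal O_{F_j})$. Let $\mathsf G^+$ be the kernel of $\mathsf G^0\to G_n$, and let $\mathsf e$ be its idempotent in the Hecke algebra of $\mathsf G$.

The representations generated by their $\mathsf G^+$-fixed vectors form the level zero category $\mathrm{Rep}^0(\mathsf G)$. It is a direct factor of the smooth category [D3, Appendix A]. So taking fixed vectors identifies it with the modules over
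$$\mathcal H=\mathsf e\,\mathcal H_R(\mathsf G)\,\mathsf e\supset A_n.$$

We first give a presentation of $\mathcal H$, a variant of Chinello's [Ch]. Let $N=\bigsqcup_j\{1,\dots,n_j\}$ index the rows and columns, and let $W\subset G_n$ be the group of permutation matrices. For $\lambda\in\mathbb Z^N$, let $M_\lambda\subset G_n$ be the Levi subgroup with entries in the positions $(i,i')$ where $\lambda_i=\lambda_{i'}$. Let $U_\lambda$ be the unipotent subgroup with off-diagonal entries where $\lambda_i>\lambda_{i'}$.

We identify subsets of $N$ with their indicator functions. For disjoint $I,J\subset N$, let $\epsilon_{I,J}$ average over the elements $1+x\in G_n$ with $x$ supported on $I\times J$. Choose uniformizers of the $F_j$, and write $\varpi^\lambda$ for the corresponding diagonal matrices.

**Lemma 6.** *The algebra $\mathcal H$ is generated by $A_n$, the elements $h_I=\mathsf e\varpi^I\mathsf e$ for $I\subset N$, and the inverse of $h_N$. The defining relations are*
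$$h_\emptyset=1,\qquad wh_Iw^{-1}=h_{wI},\qquad mh_I=h_Im,\qquad u'h_Iu=h_I\tag{5}$$
*for $w\in W$, $m\in M_I$, $u\in U_I$, $u'\in U_{-I}$, and*
$$h_Jh_I=h_{I\cup J}\,\epsilon_{I,J}\qquad(I\cap J=\emptyset).\tag{6}$$

*Proof.* Relations (5) follow by conjugating lifts by $\varpi^I$. For (6), apply the Iwahori factorization relative to $J$ to the middle idempotent of $\mathsf e\varpi^J\mathsf e\varpi^I\mathsf e$. The parabolic factor is absorbed on the left. The remaining factor has its entries in $(N\setminus J)\times J$. Moved across $\varpi^I$, it becomes $\epsilon_{I,J}$ modulo $\mathsf G^+$.

Let $\mathcal A$ be the algebra with this presentation. We show that $\mathcal A\to\mathcal H$ is bijective.

*Straightening.* For arbitrary $I,J$, put $C=I\cap J$ and $D=J\setminus I$. Then $h_I=\epsilon_{D,C}h_I$ by (5). Using (6) twice, we get
$$h_Jh_I=h_J\epsilon_{D,C}h_I=h_Ch_Dh_I=h_{I\cap J}\,h_{I\cup J}\,\epsilon_{I,D}.\tag{7}$$
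If $I\subset J$, the last idempotent commutes with $h_J$ and is absorbed by $h_I$. So $h_I$ and $h_J$ commute, and in particular $h_N$ is central.

For $\lambda\in\mathbb N^N$, let $h_\lambda=\prod_{a\ge1}h_{\{i:\lambda_i\ge a\}}$, a product of commuting factors. Extend this to $\mathbb Z^N$ by $h_{\lambda+N}=h_\lambda h_N$. Relations (5) then hold with $\lambda$ in place of $I$.

*Spanning.* Let $A(S)$ be the group algebra of the subgroup of $G_n$ acting only on the coordinates in $S$. We claim that, for $\lambda\in\mathbb N^N$ with support $J$,
$$h_\lambda h_I\in h_{\lambda+I}\,A(I\cup J).$$
This is clear for $\lambda=0$. Otherwise write $\lambda=\mu+J$. By (7) and induction on $\max\lambda$,
$$h_\lambda h_I=h_\mu h_{I\cap J}h_{I\cup J}\epsilon_{I,D}\in h_{\mu+(I\cap J)}\,A(J)\,h_{I\cup J}\,\epsilon_{I,D}.$$
The claim follows, since $A(J)$ commutes with $h_{I\cup J}$ and $h_{\mu+(I\cap J)}h_{I\cup J}=h_{\lambda+I}$.

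Together with (5) and the Bruhat decomposition $G_n=M_\lambda U_\lambda\,W\,U_{-I}M_I$, the claim shows that $\sum_\lambda A_nh_\lambda A_n$ is a right ideal. It contains $1$. So $\mathcal A$ is spanned by the elements $gh_\lambda g'$, with $g,g'\in G_n$ and $\lambda$ dominant.

*Independence.* For dominant $\lambda,\mu$, the Iwahori factorization gives $\mathsf e\varpi^\lambda\mathsf e\varpi^\mu\mathsf e=\mathsf e\varpi^{\lambda+\mu}\mathsf e$. So $gh_\lambda g'$ maps to $g\,\mathsf e\varpi^\lambda\mathsf e\,g'$. By the Cartan decomposition, these images run through the double coset basis of $\mathcal H$. It remains to see that spanning elements with the same image are equal.

The image determines $\lambda$. After translating, we may assume that $g,g'$ have lifts in $\mathsf G^0$ with $\tilde g\varpi^\lambda\tilde g'=\varpi^\lambda$. Comparing entries gives $g=u'm$ and $g'=m^{-1}u$, with $u'\in U_{-\lambda}$, $m\in M_\lambda$ and $u\in U_\lambda$. Then $gh_\lambda g'=h_\lambda$ by (5). ∎

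**Theorem 7.** *The category $\mathrm{Rep}^0(\mathsf G)$ is equivalent to the category of traces on $\mathcal P$ that vanish outside degree $n$. The trace attached to $\Pi$ sends an idempotent $X\in A_n$ to $X\,\Pi^{\mathsf G^+}$.*

*Proof.* A functor supported in degree $n$ is a left $A_n$-module $V$. Natural maps $\theta_{X,Y}$ amount to maps
$$\theta_{a,b}:e_{a,b}V\to e_{b,a}V\quad(a+b=n),\qquad\theta_{a,b}\circ(x*y)=(y*x)\circ\theta_{a,b}.$$
For a trace, (4) forces $\theta_{0,n}=1$.

Let $I$ be the first block of $(a,b)$, and let $\dot w$ exchange the two blocks. Set $h_I=\dot w^{-1}\theta_{a,b}e_{a,b}$, and extend to all subsets by $W$-conjugation. This is a bijection between families $\theta_{a,b}$ with $\theta_{0,n}=1$ and families of operators satisfying (5).

Let $I,J,L$ be the blocks of a three-term sequence $\alpha$. Condition (4) reads $h_Jh_Ie_\alpha=h_{I\cup J}e_\alpha$. Now
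$$e_\alpha=\epsilon_{I,J\cup L}\,\epsilon_{J,L}=\epsilon_{I\cup J,L}\,\epsilon_{I,J}.$$
So, by (5), the left side is $h_Jh_I$ and the right side is $h_{I\cup J}\epsilon_{I,J}$. Thus (4) is equivalent to (6).

Finally, (4) gives $\theta_{b,a}\theta_{a,b}=h_N$ on $e_{a,b}V$. So all the $\theta_{a,b}$ are invertible exactly when $h_N$ is. Apply Lemma 6. ∎

## 5. Proof of Theorem 1

If $X\in\mathcal P_s$ and $Y\in\mathcal P_u$, both $X*Y$ and $Y*X$ lie in $\mathcal P_{s+u}$. So every trace is the direct sum of its restrictions to the categories $\mathcal P_s$. Theorem 7 gives
$$\mathrm{Rep}^0(\mathsf G)=\prod_s\mathrm{Rep}_s(\mathsf G),$$
where $z_s$ acts as $1$ on $\Pi^{\mathsf G^+}$ for $\Pi$ in $\mathrm{Rep}_s(\mathsf G)$.

Write $s=\sum m_i\sigma_i$ with distinct orbits $\sigma_i$. A trace supported on $\mathcal P_s$ involves only the monoidal category of Theorem 5. Hence
$$\mathrm{Rep}_s(\mathsf G)\ \simeq\ \mathrm{Rep}_{s'}\Big(\prod_i\mathrm{GL}_{m_i}(F'_i)\Big)\tag{8}$$
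for *any* local fields $F'_i$ with residue fields of order $q_{\sigma_i}$. This covers both of Dat's basic cases, totally ramified base change and unramified automorphic induction. It remains to translate (8) into parameters.

*The blocks.* By Shapiro's lemma, a parameter $\varphi$ of $\mathbf G$ gives representations $(\varphi_j,V_j)$ of the groups $W_{F_j}$. Its restriction $\phi$ corresponds to their restrictions to the $I^\ell_{F_j}$ [D2, §1.2.1].

For suitable generators $\gamma_j$ of tame inertia, the following holds. If $\Pi$ is an irreducible level zero $K$-representation with parameter $\varphi$, then the constituents of $\Pi^{\mathsf G^+}$ are labelled by the eigenvalues of the $\varphi_j(\gamma_j)$. For supercuspidal $\Pi$, this is the explicit level zero correspondence [BH]. The general case follows because taking $\mathsf G^+$-fixed vectors turns parabolic induction into $*$.

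So, for tame $\phi$, the block $\mathrm{Rep}_\phi(\mathbf G)$ lies in $\mathrm{Rep}_s(\mathsf G)$, where $s$ is the $\ell$-regular part of that label. Since $s$ determines $\phi$, the two categories are equal. In particular, the right side of (8) is the principal block.

*Part (a).* Let $W_F$ act on $\hat{\mathbf G}$ through conjugation by $\varphi$. Then $\hat{\mathbf G}=\prod_j\mathrm{Ind}_{W_{F_j}}^{W_F}\mathrm{GL}(V_j)$. Taking $I^\ell_F$-invariants gives
$$C_{\hat{\mathbf G}}(\phi)=\prod_j\mathrm{Ind}_{W_{F_j}/I^\ell_{F_j}}^{W_F/I_F^\ell}\ \prod_\zeta\mathrm{GL}(V_{j,\zeta}),$$
where the $V_{j,\zeta}$ are the eigenspaces of $I^\ell_{F_j}$, indexed by the distinct entries $\zeta$ of $s_j$.

The group $W_{F_j}$ permutes these eigenspaces, and its orbits are the $\sigma_i$ of colour $j$. An eigenspace in $\sigma_i$ has dimension $m_i$. Its stabilizer is $W_{L_i}$, where $L_i/F_j$ is unramified of degree $|\sigma_i|$, and it acts on the corresponding factor by inner automorphisms. Thus
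$$\mathbf G_\phi=\prod_i\operatorname{Res}_{F'_i/F}\mathrm{GL}_{m_i},\qquad W_{F'_i}=W_{L_i}I^\ell_F.$$
The field $F'_i$ has the same residue field as $L_i$, of order $q_{\sigma_i}$. Now (8) proves (a).

*Part (b).* The parameter $\phi$ is tame. If $\varphi'$ extends $\phi'$, the isomorphism of centralizers intertwines conjugation by $\varphi'$ with conjugation by $\xi\circ\varphi'$. So $\mathbf G'_{\phi'}\cong\mathbf G_\phi$, and (b) follows from (a). ∎

## 6. Proof of Proposition 3

We follow the plan of Li and Shotton [LS], namely integrality followed by duality. For integrality we use a trace computation modelled on Dwork's trace formula. Taking tensor products reduces us to $r=1$, so let $G=\mathrm{GL}_n(\mathbb F_q)$.

### Facts on characters

Fix an isomorphism $\overline{\mathbb F}_q^\times\cong\mathbb Z_{(p)}/\mathbb Z$. The maximal torus of type $w\in\mathfrak S_n$ has the group of rational points
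$$S_w=\{\mu\in(\mathbb Z_{(p)}/\mathbb Z)^n:qw\mu=\mu\}\ \cong\ \mathbb Z^n/(qw-1)\mathbb Z^n,$$
where the isomorphism is $qw-1$. A character $\vartheta$ of $S_w$ is thus a point of $(K^\times)^n$, and its coordinates form a label.

We use the following facts about Green's virtual characters $R_S^\vartheta$, in the notation of Deligne and Lusztig ([G]; [DM, Chapters 12, 13, 15]). Sums over $S$ run over the Frobenius-stable maximal tori.

1. The constituents of $R_S^\vartheta$ have the label of $\vartheta$. This fixes the labelling used in §2.
2. The regular character is $|G|_p^{-1}\sum_{S,\vartheta}\varepsilon_SR_S^\vartheta$, where $\varepsilon_{S_w}=\operatorname{sgn}w$.
3. Let $g=xu$ be a Jordan decomposition, and put $H=C_G(x)$. With $Q^H$ denoting the Green functions of $H$,
$$R_S^\vartheta(g)=|H|^{-1}\sum_{y\in G,\ y^{-1}xy\in S}Q^H_{ySy^{-1}}(u)\,\vartheta(y^{-1}xy).$$
4. Let $\mu\in\mathbb Z_{(p)}^n$ represent the eigenvalues of $x$, and let $W_\mu$ be its stabilizer modulo $\mathbb Z^n$. The set $\Omega=\{w:qw\mu\equiv\mu\}$ is both a left and a right coset of $W_\mu$. The tori containing $x$ are the $H$-conjugates of the $S_w$ with $w\in\Omega$, in which $x$ is the class of $\mu$. For $H$-invariant summands, $|H|^{-1}\sum_{S\ni x}$ equals $|W_\mu|^{-1}\sum_{w\in\Omega}|S_w|^{-1}$.
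5. Since $H$ is a product of general linear groups,
$$Q^H_{S_w}(u)=\sum_\chi\chi(u)\operatorname{tr}\eta_\chi(w)\qquad(w\in\Omega).$$
Here $\chi$ runs over the unipotent characters of $H$, and $\eta_\chi$ is a representation of the group generated by $\Omega$.

### Integrality

It suffices to treat a symmetric polynomial $f=\sum_\lambda f_\lambda X^\lambda$ with integer coefficients. Orthogonality of characters gives, for $w\in\Omega$,
$$|S_w|^{-1}\sum_\vartheta f(\vartheta)\vartheta(x)=\sum_{\nu\in\mu+\mathbb Z^n}f_{\nu-qw\nu}.\tag{9}$$
We have $\|\nu-qw\nu\|\ge\|\nu\|$. So only the points $\nu$ in some Euclidean ball about $0$ contribute. These points form a finite $W_\mu$-stable set $Y\subset\mu+\mathbb Z^n$, and (9) is the trace of the integer matrix
$$D_w=(f_{\nu-qw\nu'})_{\nu,\nu'\in Y}.$$
Since $f$ is symmetric, $D_{vw}=vD_w$ and $D_{wv}=D_wv$ for $v\in W_\mu$.

The coefficient of $g^{-1}$ in $z_f$ is $|G|^{-1}$ times the regular character evaluated at $z_fg$. By facts 1–5 and (9), it equals
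$$\frac1{|G|_p}\sum_\chi\chi(u)\ \operatorname{tr}\Big(\frac1{|W_\mu|}\sum_{w\in\Omega}\operatorname{sgn}(w)\,\eta_\chi(w)\otimes D_w\Big).$$

Fix $w_1\in\Omega$ and put $D=\operatorname{sgn}(w_1)\eta_\chi(w_1)\otimes D_{w_1}$. The operator in parentheses is $PD=DP$, where $P$ is the projector onto the $W_\mu$-invariants of $\operatorname{sgn}\otimes\,\eta_\chi\otimes K^Y$. Its trace is therefore a sum of eigenvalues of $D$, and these are algebraic integers. Hence $z_f\in A_n$. In particular, $B_n\subset E:=\mathrm{End}(\Gamma_n)$.

### Equality

An embedding $\overline{\mathbb F}_q^\times\to K^\times$ identifies labels with semisimple classes of $G$, and $C_t$ with the centralizer of $t$. By Steinberg [S], every irreducible $\overline{\mathbb F}_q$-representation of $G$ extends to a polynomial representation of the algebraic group. So the Brauer characters in characteristic $p$ lie in $B_n$. Hence so do the restrictions of ordinary characters to semisimple classes.

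Put $v(t)=|C_t|_p^2/|G|_p$. By (2), every $h\in E$ satisfies
$$\tau(h)=\sum_th(t)\frac{\dim\pi_t}{|G|}=\sum_t\frac{v(t)h(t)}{|C_t|}.$$
Column orthogonality then gives
$$vh=\sum_{\chi\in\mathrm{Irr}(G)}\tau(h\bar\chi)\,\chi.$$
The coefficients lie in $R$ because $h\bar\chi\in E$. So $vE\subset B_n\subset E$. Multiplication by $v$ is thus an endomorphism of the lattice $E$, and its determinant is a power of $p$, hence a unit. Therefore $vE=E$ and $B_n=E$. ∎
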